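\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vv}{\mathbf v}
\newcommand{\Rel}{\mathcal R}

\title{Lipschitz ghost circles and foliated gaps in lattice Aubry-Mather theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ghost circle is an ordered curve of lattice configurations that is invariant under shifts and under the gradient flow of a monotone action. Mramor and Rink constructed ghost circles through Aubry-Mather sets of every rotation vector. They deduced that a gap in such a set is either foliated by minimizers or contains a non-minimizing solution.

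We prove that for potentials of class $C^{2,\alpha}$ all ghost circles are Lipschitz graphs, locally uniformly in the rotation vector. This holds in every dimension and for every finite range of interaction. It fails for $C^2$ potentials: an Aubry-Mather set may then lie on no Lipschitz ghost circle at all.

We also show that foliated gaps occur in every dimension, for $C^\infty$ Frenkel-Kontorova potentials and rationally independent rotation vectors.
\end{abstract}

\section{Introduction and outline}
The model problem of this paper is the Frenkel-Kontorova lattice. Given a $1$-periodic function $V$, it asks for configurations $x:\Z^d\to\R$ with
\begin{equation}\label{FK}
(\Delta x)_i=V'(x_i),\qquad\text{where }(\Delta x)_i:=\sum_e(x_{i+e}-x_i).
\end{equation}
Here and below, $e$ runs over the $2d$ unit vectors of $\Z^d$. Equation (\ref{FK}) belongs to a class of monotone recurrence relations $\nabla W(x)=0$, with formal action $W=\sum_jS_j$, that we recall in Section \ref{setup}. For each rotation vector $\omega\in\R^d$ such a relation has an ordered family of minimizing solutions, called an Aubry-Mather set. This family often has gaps.

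Gol\'e \cite{G92,G01} bridged the gaps, in the case of twist maps, by ordered curves that are invariant under the flow of $\dot x=-\nabla W(x)$. These are the \emph{ghost circles}. The main theorem of Mramor and Rink \cite{MR} produces them in every dimension and for every rotation vector.

A ghost circle is a continuous graph over the coordinate $x_0$. True invariant circles of twist maps are even Lipschitz graphs, by a theorem of Birkhoff, see \cite{H}. For ghost circles the Harnack inequality of \cite{MR} gives less, because it compares two solutions at different times. After their Lemma 9.5, the authors of \cite{MR} express doubt about a uniform Lipschitz bound. Our first result provides one.

\begin{theorem}\label{thmA}
Let the potentials $S_j$ satisfy conditions A-E of Section \ref{setup} and have locally $\alpha$-H\"older second derivatives, for some $0<\alpha\le1$. For every compact $K\subset\R^d$ there is an $L$ such that every ghost circle $\Gamma$ with rotation vector in $K$ satisfies
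$$|y_k-x_k|\le L^{\|k-i\|}\,|y_i-x_i|\qquad\text{for all }x,y\in\Gamma\text{ and }i,k\in\Z^d .$$
In particular, for every $\omega\in K$ there is a ghost circle that obeys this bound and contains an Aubry-Mather set of rotation vector $\omega$.
\end{theorem}

Thus the shifts act on a ghost circle by bi-Lipschitz maps, and the gradient flow on it is a scalar differential equation with Lipschitz right hand side. The conclusion cannot be raised to differentiability, even for $V\in C^\infty$: the nondifferentiable invariant circles of Wang \cite{W1} are ghost circles. Nor can the hypothesis be lowered to the $C^2$ regularity assumed in \cite{MR}.

\begin{theorem}\label{thmB}
Let $d=1$ and let $\omega$ be irrational. There is a $1$-periodic $V\in C^2$ for which the Aubry-Mather set of (\ref{FK}) with rotation number $\omega$ lies on exactly one ghost circle, and on this ghost circle $x_1$ is not a Lipschitz function of $x_0$.
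\end{theorem}

Our last result concerns the application of ghost circles in \cite{MR}. Refining a theorem of de la Llave and Valdinoci \cite{LV}, it is shown there that a gap is either foliated by minimizers or contains a non-minimizing solution. That paper ends by asking whether the first alternative can occur.

For $d=1$ this amounts to asking for an invariant circle of a twist map with Denjoy dynamics. Herman \cite{H} had found such circles for maps of class $C^{3-\varepsilon}$, see also Arnaud \cite{Ar}. Wang \cite{W1,W2} recently obtained them for $C^\infty$ maps. These constructions rely on three-term recurrences. Extended trivially to $\Z^d$, they only give resonant rotation vectors. A nonresonant example requires $d$ commuting Denjoy homeomorphisms with independent rotation numbers, and we know of no earlier one for $d\ge2$.

\begin{theorem}\label{thmC}
Let $d\ge1$. There is a dense set of $\omega\in\R^d$, with $1,\omega_1,\dots,\omega_d$ rationally independent, for each of which the following holds. For some $1$-periodic $V\in C^\infty$, equation (\ref{FK}) has a ghost circle of rotation vector $\omega$ that consists of global minimizers, while the Aubry-Mather set in it is a Cantor set. Every gap of this Cantor set is therefore foliated by nonrecurrent global minimizers.
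\end{theorem}

We do not know whether $V$ can be real analytic here, or whether $\omega$ can be prescribed.

The paper is organized as follows. Section \ref{harnack} proves Theorem \ref{thmA} by a maximum principle in the style of Li and Yau \cite{LY}. It exploits that the linearized flow has nearly time-independent coefficients wherever the velocity is small. Section \ref{counter} proves Theorem \ref{thmB}. Sections \ref{towers} and \ref{gaps} prove Theorem \ref{thmC} and are independent of Sections \ref{harnack} and \ref{counter}. They use successive rational approximations, in the spirit of Anosov and Katok \cite{AK}. As in \cite{H}, the potential is read off from the circle dynamics. Locally affine pieces of $V'$, which are important below, are also used in \cite{W1,W2}.

\section{Problem setup}\label{setup}
We write $\|i\|=\sum_k|i_k|$ and $(\tau_{k,l}x)_i=x_{i+k}+l$, and $x\ll y$ means that $x_i<y_i$ for all $i$. Configurations carry the topology of pointwise convergence. The conditions of \cite{MR} on the local potentials $S_j$, $j\in\Z^d$, are these.
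\begin{itemize}
\item[\bf A.] For some integer $r\ge 1$, $S_j$ is a $C^2$ function of the $x_k$ with $\|k-j\|\le r$.
\item[\bf B.] $S_j\circ\tau_{k,l}=S_{j+k}$.
\item[\bf C.] $S_j$ is bounded below, and $S_j\to\infty$ as $|x_k-x_j|\to\infty$ if $\|k-j\|=1$.
\item[\bf D.] $\partial_{i,k}S_j\le0$ for $i\ne k$, and $\partial_{i,k}S_i<0$ for $\|i-k\|=1$.
\item[\bf E.] The second derivatives of $S_j$ are bounded.
\end{itemize}
We put $(\nabla W)_i=\sum_j\partial_iS_j$. Equation (\ref{FK}) arises from $S_j=V(x_j)+\frac14\sum_e(x_{j+e}-x_j)^2$. A configuration is a \emph{global minimizer} if no finitely supported variation lowers the action. An \emph{Aubry-Mather set} is a nonempty, closed, strictly ordered, shift-invariant set of global minimizers that is minimal with these properties.

\begin{definition}
A \emph{ghost circle} is a nonempty, closed, connected, strictly ordered and shift-invariant set of configurations that is invariant under the forward and backward flow of $\dot x=-\nabla W(x)$.
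\end{definition}

We use the following facts from \cite[Lemma 3.5, Section 5, Proposition 7.2, Theorems 9.3 and 9.4]{MR}.
\begin{itemize}
\item The flow is well defined and complete on $\{x:\sum_i2^{-\|i\|}|x_i|<\infty\}$.
\item A ghost circle $\Gamma$ has a rotation vector $\omega$, with $|x_j-x_i-\langle\omega,j-i\rangle|\le1$ for all $x\in\Gamma$. The map $x\mapsto x_0$ is a homeomorphism from $\Gamma$ to $\R$.
\item For every $\omega$, some ghost circle contains an Aubry-Mather set of rotation vector $\omega$.
\end{itemize}

Our examples are described by group actions. Let $\Lambda=\Z^d\times\Z$ and $\vv=(0,1)$. We identify $i\in\Z^d$ with $(i,0)$. Conversely, the \emph{site} of $\gamma=(i,l)$ is $i$, and $\|\gamma\|:=\|i\|$. Composition of maps is often written as juxtaposition.

\begin{definition}
A \emph{$\Lambda$-action} is a homomorphism $\gamma\mapsto h_\gamma$ from $\Lambda$ to the increasing homeomorphisms of $\R$ with $h_\vv=\id+1$. Its \emph{leaves} are the configurations $(h_i\xi)_{i\in\Z^d}$, $\xi\in\R$. Its \emph{force} is the periodic function $f_h=\sum_e(h_e-\id)$.
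\end{definition}

The metric $\max_e\|h_e-h'_e\|_\infty$ on $\Lambda$-actions is complete. Each $h_\gamma$ depends continuously on $h$. So does the rotation vector $\omega$, which is characterized by the fact that $h_{(i,l)}$ has translation number $\langle\omega,i\rangle+l$. The next lemma is classical, compare \cite{H} and \cite[Theorem 10.1]{MR}.

\begin{lemma}\label{foliation}
For every $\Lambda$-action $h$ there is a periodic $V\in C^1$ with $V'=f_h$. All leaves of $h$ are global minimizers for (\ref{FK}).
\end{lemma}
\begin{proof}
Each $h_e+h_e^{-1}-2\,\id$ has mean zero, so $V$ exists. The leaves solve (\ref{FK}) by definition. Let $y$ minimize the action among the configurations that agree with a leaf $x$ outside a finite set $B$. Suppose that $y_i>x_i$ somewhere. The lowest leaf $x'\ge y$ then satisfies $x'\gg x$, so it touches $y$, and only in $B$. At a touching site $\Delta(x'-y)=0$, so all its neighbors are touching sites. This is impossible for finite $B$. Hence $y\le x$, and likewise $y\ge x$.
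\end{proof}

\section{A Harnack inequality at equal times}\label{harnack}
Assume the hypotheses of Theorem \ref{thmA}. Let $\mathcal C$ be the set of configurations with $|x_j-x_i|\le\max_{\omega\in K}|\langle\omega,j-i\rangle|+3$ for all $i,j$. It is convex, shift-invariant and compact modulo $\tau_{0,1}$. It contains every configuration within uniform distance $1$ of $\Gamma$. Put $\rho=2r$ and
$$a_{ik}(x)=M\delta_{ik}-\sum_j\partial_{i,k}S_j(x).$$
For large $M$ there are $\lambda,A>0$ such that, on $\mathcal C$,
$$a_{ik}\ge0,\quad a_{ik}=0\text{ if }\|i-k\|>\rho,\quad a_{ik}\ge\lambda\text{ if }\|i-k\|\le1,\quad\sum_k\sup_{\mathcal C}a_{ik}\le A .$$
The $a_{ik}$ are uniformly $\alpha$-H\"older on $\mathcal C$. No constant in this section depends on $\Gamma$ or on the orbit under consideration.

Let $x(t)$ be a nonstationary orbit in $\Gamma$. It is monotone in $t$, because $\Gamma$ is an ordered line. Let $U>0$ bound all $|(\nabla W)_i|$ on $\mathcal C$, and set $u_i=|\dot x_i|/U\in[0,1]$. Then
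$$\dot u=\big(a(x(t))-M\big)u .$$
For $0<s\le1$, let $\underline a$ and $\overline a$ be the entrywise infimum and supremum of $a(x(t))$ over $[-s,0]$. Picard iteration for $\E^{Mt}u$ gives
\begin{equation}\label{picard}
\E^{-M}\E^{s\underline a}\,u(-s)\le u(0)\le \E^{s\overline a}\,u(-s).
\end{equation}
In particular $u(t)\gg0$ for all $t$. We begin with an estimate that loses a small power.

\begin{lemma}\label{weak}
For every $\kappa\in(0,1)$ there is a $C_\kappa$ such that $u_k(t)\le C_\kappa u_i(t)^{1-\kappa}$ whenever $\|k-i\|\le\rho$.
\end{lemma}
\begin{proof}
By chaining, it suffices to treat neighbors. Take $i=0$, $\|k\|=1$ and $t=0$, and write $\delta=u_0(0)$.

The lower bound in (\ref{picard}) gives $u_l(-s)\le C_ns^{-n}\delta$ for $\|l\|\le n$. Truncating the exponential series in the upper bound after $n$ terms, we obtain
$$u_j(0)\le C_n\big(s^{-n(\rho+1)}\delta+s^n\big)\qquad\text{for }\|j\|\le n .$$
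Choose $s^n=\delta^\theta$ with $\theta=1/(\rho+2)$. Then $u_j(0)\le C_n\delta^\theta$, where the exponent does not depend on $n$. Since $\E^{Mt}u_j$ increases, the same bound holds on $[-1,0]$. So $x_j$ moves by at most $C_n\delta^\theta$ in this time. Consequently, for every $n$ and every $s\le1$,
\begin{equation}\label{frozen}
\overline a_{jl}\le\underline a_{jl}+C_n\delta^{\alpha\theta}\qquad\text{for }\|j\|\le n .
\end{equation}

Now fix an integer $m\ge\rho/(\alpha\theta)$, take $s=\delta^{1/m}$, and let $B=s\underline a$. Then $\delta^{\alpha\theta}\le s^\rho$, while $(B^\rho)_{jl}\ge(\lambda s)^\rho$ for $\|j-l\|\le\rho$. Hence (\ref{frozen}) shows that $s\overline a\le C_m(B+B^\rho)$ in all rows with $\|j\|\le m\rho+1$. The upper bound in (\ref{picard}), truncated after $m$ terms, becomes
$$u_k(0)\le C_m\Sigma+C_ms^m,\qquad\Sigma:=\sum_{p=0}^{m\rho}\big(B^pu(-s)\big)_k .$$
The lower bound gives $\delta\ge c_m\sum_{p=0}^{m\rho}(B^{p+1}u(-s))_0\ge c_m\lambda s\Sigma$. Therefore $u_k(0)\le C_m'\delta^{1-1/m}$, and $m$ is arbitrarily large.
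\end{proof}

\begin{proposition}\label{strong}
There is an $L_0$ such that $u_k(t)\le L_0u_i(t)$ whenever $\|k-i\|=1$.
\end{proposition}
\begin{proof}
For $0<\eta\le1$ let $a_{ik}(x;\eta)=\int a_{ik}(x+\eta y)\varphi(y)\,dy$. Here $\varphi$ is a smooth probability density in the variables $y_j\in[-1,1]$, $\|j-i\|\le\rho$, chosen in the same way for every $i$. For $x\in\Gamma$ this mollification differs from $a_{ik}(x)$ by $O(\eta^\alpha)$, and its derivatives in $x$ and $\eta$ are $O(\eta^{\alpha-1})$. Define
$$b_{ik}=a_{ik}(x;u_i),\qquad R_{ik}=u_k/u_i,\qquad w_i=\sum_kb_{ik}R_{ik}.$$
By Lemma \ref{weak}, $R_{ik}=O(u_i^{-\kappa})$ for $\|k-i\|\le\rho$. It follows that $\dot b_{ik}=O(u_i^{\alpha-\kappa})$ and
$$\dot u_i/u_i=w_i-M+\zeta_i,\qquad\zeta_i=O(u_i^{\alpha-\kappa}).$$

Consider the operator $(\mathcal Dg)_i=\dot g_i-\sum_kb_{ik}R_{ik}(g_k-g_i)$. Put $\beta=\alpha/2$ and take $\kappa$ small. Since $\dot R_{ik}=R_{ik}(w_k-w_i+\zeta_k-\zeta_i)$, we have
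$$(\mathcal Dw)_i=\sum_k\dot b_{ik}R_{ik}+\sum_kb_{ik}R_{ik}(\zeta_k-\zeta_i)\le Cu_i^\beta .$$
H\"older's inequality and the bound $\sum_kb_{ik}\le A$ give
\begin{align*}
(\mathcal Du^\beta)_i&=u_i^\beta\Big(\beta\frac{\dot u_i}{u_i}+w_i-\sum_kb_{ik}R_{ik}^{1+\beta}\Big)\le u_i^\beta\big(C+2w_i-A^{-\beta}w_i^{1+\beta}\big),\\
-(\mathcal Du^{-1/2})_i&=u_i^{-1/2}\Big(\frac{\dot u_i}{2u_i}-w_i+\sum_kb_{ik}R_{ik}^{1/2}\Big)\le u_i^{-1/2}\Big(C-\frac{w_i}2+\sqrt{Aw_i}\Big).
\end{align*}
Hence there is a constant $w_*$ such that, for every $\varepsilon>0$, the function
$$z=w+u^\beta-\varepsilon u^{-1/2}$$
satisfies $(\mathcal Dz)_i<0$ wherever $w_i\ge w_*$.

We can write $z_i(t)=Z(\tau_{i,0}x(t))$, where $Z$ is a continuous, $\tau_{0,1}$-invariant function on the nonstationary part $\{u_0>0\}$ of $\Gamma$. As $w_0=O(u_0^{-1/4})$, we have $Z\to-\infty$ when $u_0\to0$. Since $\Gamma/\Z$ is compact, $Z$ attains its maximum. At a maximum point $\dot z_0=0$ and $z_k\le z_0$ for all $k$. So $(\mathcal Dz)_0\ge0$ there, which forces $w_0<w_*$. Thus $Z\le w_*+1$ everywhere. Letting $\varepsilon\to0$, we find $\lambda R_{ik}\le w_i\le w_*+1$ for neighbors $i,k$.
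\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $x\ll y$ lie in $\Gamma$, let $\|k-i\|=1$, and set $L=\max\{L_0,M/\lambda\}$. It suffices to show that $y_k-x_k\le L(y_i-x_i)$.

If no stationary point of $\Gamma$ lies strictly between $x$ and $y$, then the open arc between them is part of one orbit, and we integrate Proposition \ref{strong}. If $x$ and $y$ are both stationary, then $\sum_l\hat a_{il}(y_l-x_l)=M(y_i-x_i)$, where $\hat a$ is the average of $a$ over the segment from $x$ to $y$. This gives the claim as well. In general, cut the closed arc from $x$ to $y$ at its lowest and its highest stationary point, and add the three inequalities.
\end{proof}

\section{A ghost circle that is not Lipschitz}\label{counter}
In this section $d=1$. We first choose the velocity along one orbit and then build a potential around it. The mechanism is that an arbitrarily small time-dependent potential can create large logarithmic gradients. A related effect for Hamilton-Jacobi equations was found in \cite{KKS}.

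\begin{lemma}\label{linear}
There are smooth functions $u_i:\R\to(0,\infty)$, $i\in\Z$, with $\sum_i\int u_i\,dt=\frac12$ and $\sup_{i,t} u_{i+1}/u_i=\infty$, for which $c_i:=((\Delta u)_i-\dot u_i)/u_i$ has the following properties.
\begin{itemize}
\item[\rm(i)] $c_0=2-\sqrt{21}$ for $t\le0$, and $c_0=2$ for $t\ge1$.
\item[\rm(ii)] For $i\ne0$ we have $|c_i-2|\le1$, and $c_i=2$ for large $|t|$.
\item[\rm(iii)] $\sup_t|c_i-2|\to0$ as $|i|\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a smooth $\sigma\ge0$ with $\sigma(t)=\E^t$ for $t\le0$ and $\sigma(t)=0$ for $t\ge1$. Then
$$v(t)=\int_0^\infty\sigma(t-s)\,\E^{s(\Delta-2)}\delta_0\,ds$$
is positive, is integrable over $\Z\times\R$, and solves $\dot v=\Delta v-2v+\sigma\delta_0$. For $t\le0$ it equals $\E^{t-p|i|}/\sqrt{21}$, where $2\cosh p=5$. So $v$ satisfies (i)-(iii), with $c_i\equiv2$ for $i\neq0$.

Let $H(P)=2\cosh P-4$, so that $H(p)=1$. Given $n\ge1$ and $\varepsilon>0$, choose a smooth $P:[0,\infty)\to[p,p+n]$ that equals $p+n$ on $[0,1]$, equals $p$ near infinity, and satisfies $|RP'(R)|\le\varepsilon$. This is possible because $\int_1^\infty dR/R=\infty$. Put
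$$\phi(y,t)=P(R)\,y+H(P(R))\,t,\qquad R=\sqrt{y^2+t^2}.$$
Then $\nabla\phi=(P,H(P))+O_n(\varepsilon)$ and $|P'|\le\varepsilon$. The coefficient $c$ that belongs to $\E^\phi$ is therefore $2+O_n(\varepsilon)$. Fix $\varepsilon$ so that it differs from $2$ by at most $1/n$.

The function $\beta_n=\phi-py-t$ has compact support. Set
$$u_i(t)=v_i(t)\exp\sum_n\beta_n(i-i_n,t-t_n).$$
We choose $(i_n,t_n)\in\Z\times\R$ so that the translated supports lie in $\{y<-2,\ t<0\}$ and their projections to the $y$-axis are more than $2$ apart. We also take $t_n$ so negative that the $n$-th modification adds at most $2^{-n}$ to $\sum_i\int u_i$. Then (i)-(iii) hold, and $u_{i_n+1}(t_n)/u_{i_n}(t_n)=\E^{p+n}$. It remains to multiply $u$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{The potential.} Place a mass $2\int u_i\,dt$ at each point $i\omega+l$, and let $D$ be a distribution function of this measure. It is strictly increasing, and $D(\theta+1)=D(\theta)+1$. The jump intervals $I_i=(D(i\omega-),D(i\omega+))$ and their integer translates form the complement of a periodic Cantor set of measure zero.

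Let $\mathcal M$ consist of the configurations $i\mapsto D((\theta+i\omega)\pm)$, $\theta\in\R$. Let $m_i$ be the midpoint of $I_i$, and put
$$x^\pm_i(t)=m_i\pm\int_{-\infty}^tu_i(s)\,ds .$$
Together with $\mathcal M$, the shifts of $m$ and of the $x^\pm(t)$ are the leaves of a $\Lambda$-action $h$ of Denjoy type. Call this family of leaves $\Gamma$. Its minimal subset is $\mathcal M$. Define a periodic function $\nu$ by $\nu(x_i^\pm(t))=\pm u_i(t)$, and $\nu=0$ at the remaining points. Set $f=f_h-\nu$.

The maps $h_{\pm1}$ are absolutely continuous, since they are $C^1$ on an invariant open set of full measure. So is $\nu$, since $u_i(\pm\infty)=0$ and $\sum_i\int|\dot u_i|<\infty$. Moreover $f'(x_i^\pm(t))=c_i(t)$. By Lemma \ref{linear} this derivative extends continuously to $\R$, with value $2$ on the Cantor set. Hence $f\in C^1$. The curves $x^\pm(t)$ solve $\dot x=\Delta x-f(x)$, while $m$ and the elements of $\mathcal M$ are stationary. Finally, $h_1'(x_i^+(t))=u_{i+1}/u_i$ is unbounded.

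\emph{Minimality.} We have $f'\ge1$ on $I_i$ for $i\ne0$. So for each $\xi\in\overline I_0$ there is exactly one $y(\xi)$ in the gap $\prod_i\overline I_i$ that has $y_0=\xi$ and is stationary at all $i\ne0$. Existence follows by monotone iteration between the ends of the gap. The maximum principle gives uniqueness, and shows that $y(\xi)$ is continuous and strictly increasing in $\xi$.

The shifts of the $y(\xi)$, together with $\mathcal M$, are the leaves of a second $\Lambda$-action. Its force is $f-g$, where $g$ vanishes off $I_0+\Z$ and $g(\xi)=f(\xi)-(\Delta y(\xi))_0$ on $I_0$.

For $\xi=x_0^+(t)$, the difference $z=y(\xi)-x^+(t)$ vanishes at $0$ and at infinity. Elsewhere it solves $-\Delta z+\hat cz=u$, with $\hat c\ge1$. Thus $z\ge0$, and
$$g(\xi)=-u_0-z_1-z_{-1}<0 .$$
Reflection in $m$ is a symmetry of the equation on the gap, so $g$ is odd about $m_0$ on $I_0$. Therefore $g=V_1'$ for a periodic $V_1\ge0$ that vanishes off $I_0+\Z$.

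By Lemma \ref{foliation}, $f-g=V_0'$ for a periodic $V_0$, and the elements of $\mathcal M$ are minimizers for $V_0$. They avoid $I_0+\Z$, so they are also minimizers for $V=V_0+V_1$. Since $V'=f$, we have $V\in C^2$. For this potential $\Gamma$ is a ghost circle and $\mathcal M$ is an Aubry-Mather set. It is the only one with rotation number $\omega$, see \cite{B}.

\emph{Uniqueness.} The sign of $g$ shows that the only stationary points in the gap are $m$ and the two ends. On the gap, pointwise and uniform convergence agree, and the vector field is $C^1$ on $m+\ell^\infty$. The ends are sinks, with linearization $\Delta-2$. At $m$ the linearization is $\Delta-2+\sqrt{21}\,\mathbf 1_{\{0\}}$, whose spectrum consists of $[-6,-2]$ and the simple eigenvalue $1$. The unstable manifold of $m$ thus consists of $m$ and the two orbits $x^\pm$.

A ghost circle through $\mathcal M$ crosses the gap in an invariant arc that joins the two sinks. This arc must consist of $m$ and two orbits leaving $m$. By shift-invariance, the ghost circle is $\Gamma$.
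\end{proof}

Extending the configurations constantly in the other directions gives ghost circles that are not Lipschitz in every dimension.

\section{Lexicographic foliations}\label{towers}
By Lemma \ref{foliation}, Theorem \ref{thmC} asks for a $\Lambda$-action with a wandering interval, a smooth force and a nonresonant rotation vector. We will obtain it as a limit of $\Lambda$-actions that have the first two properties but rational rotation vectors. This section introduces these approximations and a method for perturbing them.

\subsection{Towers}
A \emph{frame} is an ordered basis $(b_1,\dots,b_{d+1})$ of $\Lambda$ in which the last coordinate of $\vv$ is positive. It defines a total order on $\Lambda$: we put $\gamma\succ0$ if the last nonzero coordinate of $\gamma$ is positive. We abbreviate $b=b_1$, and note that $\|b\|\geq1$.

\begin{definition}
A \emph{tower} with a given frame is a pair $(h,X)$, where $h$ is a $\Lambda$-action and $X:\R\to\R$ is continuous and strictly increasing, such that:
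\begin{itemize}
\item $h_bX(t)=X(t+1)$;
\item the intervals $I_\gamma=h_\gamma X((0,1))$, $\gamma\in\Lambda$, are disjoint, are arranged according to $\prec$, and have dense union.
\end{itemize}
The complement $Z$ of this union is the \emph{skeleton} of the tower.
\end{definition}

Every frame has a tower: arrange intervals of length proportional to $2^{-\|\gamma\|}$ in the order $\prec$, and let $\Lambda$ permute them affinely.

In any tower, $h_\gamma X(\R)$ is disjoint from $X(\R)$ unless $\gamma\in\Z b$. The translation number of $h_\gamma$ is the last coordinate of $\gamma$ divided by that of $\vv$. A point of $Z$ is determined by the cut that it makes in $(\Lambda,\prec)$, and a lexicographic order has only countably many cuts, by induction on the rank. So $Z$ is countable, and
\begin{equation}\label{full}
\sum_{i\in\Z^d}|I_i|=1 .
\end{equation}

\begin{definition}
Let $(h,X)$ be a tower with force $f=f_h$.
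\begin{itemize}
\item It is \emph{regular} if $f\in C^1$ and every $h_\gamma X$ is $C^\infty$ with positive derivative.
\item A \emph{penalty} is a smooth function $\psi$ whose derivative $\chi=\psi'\ge0$ is $1$-periodic, is supported in $X([-t_0,t_0])+\Z$ for some $t_0<1$, and equals a constant $\chi_0>0$ near $X([-\frac12,\frac12])$.
\item A regular tower is \emph{stable} if there are a penalty and a continuous periodic $\phi>0$ with
\begin{equation}\label{stable}
\mathcal L\phi:=\sum_e(\phi-\phi\circ h_e)+(f'+\chi)\phi>0 .
\end{equation}
\item A stable tower is \emph{good} if $f\in C^\infty$ and $f''=0$ on a neighborhood of $Z$.
\end{itemize}
\end{definition}

Our starting point is a smoothed form of the piecewise parabolic model of Aubry \cite{Au}.

\begin{lemma}\label{start}
Every frame has a good tower.
\end{lemma}
\begin{proof}
Let $(k,Y)$ be any tower with this frame. Choose a continuous nondecreasing $\sigma$ with $\sigma(y+1)=\sigma(y)+1$ that is locally constant off $Y([-\frac34,\frac34])+\Z$. We require that $\sigma Y$ is smooth and has constant positive slope on $[-\frac12,\frac12]$. The sequence $G=(1-\Delta)^{-1}\delta_0$ is positive, decays exponentially and has sum $1$. Put
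$$\Phi(y)=\sum_iG_i\,\sigma(k_iy).$$
Up to a constant, $\Phi k_\gamma Y(t)$ is a combination of the functions $\sigma Y(t+j)$, $j\in\Z$, with positive coefficients. So it is smooth, has positive derivative, and is affine near the integers. Thus $\Phi$ is a homeomorphism and $(h,X)=(\Phi k\Phi^{-1},\Phi Y)$ is a tower.

Its force $f=\id-\sigma\Phi^{-1}$ is smooth and locally affine near $Z$. Moreover $f'=1$ off $X([-\frac34,\frac34])+\Z$. So (\ref{stable}) holds with $\phi=1$ if $\chi$ is large enough on that set.
\end{proof}

\begin{lemma}\label{criterion}
Fix a regular tower and a penalty. If no $\phi$ satisfies (\ref{stable}), then there are a leaf $x$ and a bounded sequence $v\gg0$ with $-\Delta v+(f'+\chi)(x)\,v\le0$.
\end{lemma}
\begin{proof}
For large $M$, the operator $P=M-\mathcal L$ on $C(\R/\Z)$ is positive. Its spectral radius $\mu_0$ therefore belongs to its spectrum. For $\mu>\mu_0$ let $\phi_\mu=(\mu-P)^{-1}1>0$. If $\mu_0<M$, then $\phi_M$ satisfies (\ref{stable}). So $\mu_0\ge M$.

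As $\mu\downarrow\mu_0$ we have $\|\phi_\mu\|_\infty=\|(\mu-P)^{-1}\|\to\infty$. Let $\xi_\mu\in[0,1]$ maximize $\phi_\mu$. Along a subsequence, $\xi_\mu\to\xi$ and $\phi_\mu(h_i\xi_\mu)/\|\phi_\mu\|_\infty\to v_i\in[0,1]$ for all $i$. On the leaf $x$ through $\xi$ we obtain
$$-\Delta v+(f'+\chi)(x)v=(M-\mu_0)v .$$
A zero of $v$ would propagate to its neighbors, whereas $v_0=1$. Hence $v\gg0$.
\end{proof}

\subsection{Relaxing approximate leaves}
Fix a stable tower $(h,X)$, with its $f$, $\psi$ and $\phi$. Call a configuration $\xi$ an \emph{$\varepsilon$-leaf} if $|\xi_{i+e}-h_e\xi_i|\le\varepsilon$ for all $i$ and $e$. Let $\hat f$ be a smooth periodic function, and put $F=\hat f+\psi$. We will solve
\begin{equation}\label{relax}
-(\Delta x)_i+F(x_i)=\psi(\xi_i).
\end{equation}
Away from the support of $\chi$, this is the Frenkel-Kontorova equation for $\hat f$. On the support, the penalty ties $x_i$ to $\xi_i$.

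\begin{lemma}\label{shadow}
There are $\varepsilon_0,c,C>0$ such that, if $\|\hat f-f\|_{C^1}\le\varepsilon_0$, every $\varepsilon_0$-leaf $\xi$ determines a solution $x=\Rel\xi$ of (\ref{relax}) with the following properties.
\begin{itemize}
\item[\rm(i)] If $\xi$ is an $\varepsilon$-leaf, then $\|\Rel\xi-\xi\|_\infty\le C(\varepsilon+\|\hat f-f\|_{C^0})$.
\item[\rm(ii)] $\Rel$ preserves order, commutes with shifts, and satisfies
$$|(\Rel\xi-\Rel\xi')_i|\le C\sum_j\E^{-c\|i-j\|}|\xi_j-\xi'_j| .$$
\item[\rm(iii)] On sequences of growth $O(\E^{c\|i\|/2})$, the operator $-\Delta+F'(x)$ is inverted by a symmetric matrix $G$ with $0<G_{ij}\le C\E^{-c\|i-j\|}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\varphi_i=\phi(\xi_i)$. By (\ref{stable}) and uniform continuity, there are $\eta,\kappa>0$ with the following property for small $\varepsilon_0$. Every operator $H=-\Delta+q$ with $q_i\in F'([\xi_i-\eta,\xi_i+\eta])$ satisfies $H\varphi\ge\kappa\varphi$.

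Take $M>2d+\sup|F'|$. Then $P=1-H/M$ is a nonnegative symmetric nearest neighbor matrix, and $P\varphi\le(1-\kappa/M)\varphi$. Since $(P^n)_{ij}=0$ for $n<\|i-j\|$, the series $G=M^{-1}\sum_nP^n$ has the properties in (iii), for every such $H$.

The map $T_\xi x=x-M^{-1}(-\Delta x+F(x)-\psi(\xi))$ is nondecreasing in $x$ and in $\xi$. On $\{\|x-\xi\|_\infty\le\eta\}$ it contracts the norm $\sup_i|z_i|/\varphi_i$ by the factor $1-\kappa/M$. Also $M\|T_\xi\xi-\xi\|_\infty\le2d\varepsilon+\|\hat f-f\|_{C^0}$. So for small $\varepsilon_0$ the limit $\Rel\xi=\lim_nT_\xi^n\xi$ exists and satisfies (i). It preserves order and commutes with shifts.

Finally, let $z=\Rel\xi-\xi$ and $z'=\Rel\xi'-\xi'$. Subtracting their equations gives
$$H(z-z')=\Delta(\xi-\xi')+\psi(\xi)-\psi(\xi')+F(\xi'+z')-F(\xi+z')$$
for an operator $H$ as above. Applying its inverse proves the estimate in (ii).
\end{proof}

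\begin{lemma}\label{smooth}
Let $n\ge1$ and $0\le n\theta\le c/2$. Let $\xi(t)$ be $\varepsilon_0$-leaves, for $t$ in a compact interval, such that $\xi_i$ has Lipschitz constant $O(\E^{\theta\|i\|})$. Suppose that the \emph{sources} $\sigma_i=\psi(\xi_i)$ are smooth, with $|\sigma_i^{(p)}|\le B\E^{p\theta\|i\|}$ for $1\le p\le n$.

Then the components of $x=\Rel\xi$ are $C^n$, and for $1\le p\le n$,
\begin{equation}\label{deriv}
x^{(p)}=G\big(\sigma^{(p)}-N_p\big),\qquad|x_i^{(p)}|\le B'\E^{p\theta\|i\|}.
\end{equation}
Here $N_p=(F(x))^{(p)}-F'(x)x^{(p)}$, and $B'$ depends only on $B,n,c,C,d$ and $\|F'\|_{C^{n-1}}$.
\end{lemma}
Note that $N_1=0$. In general, $(N_p)_i$ is a sum of terms $F^{(l)}(x_i)\,x_i^{(p_1)}\cdots x_i^{(p_l)}$ with $l\ge2$ and $p_1+\dots+p_l=p$. It vanishes if $F$ is affine near $x_i$.
\begin{proof}
By Lemma \ref{shadow}(ii), the difference quotients of $x_i$ are $O(\E^{\theta\|i\|})$. Any pointwise limit $v$ of them solves $(-\Delta+F'(x))v=\dot\sigma$, and so equals $G\dot\sigma$. This proves differentiability and (\ref{deriv}) for $p=1$.

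Suppose that (\ref{deriv}) holds up to order $p<n$. Subtract the equations $(-\Delta+F'(x))x^{(p)}=\sigma^{(p)}-N_p$ at two parameter values, and apply $G$. This shows that $x_i^{(p)}$ has Lipschitz constant $O(\E^{(p+1)\theta\|i\|})$. The argument with difference quotients then gives the formula of order $p+1$, and the formula gives the bound. Continuity of $x^{(n)}$ follows in the same way, by identifying its pointwise limits.
\end{proof}

\subsection{Perturbing the order}\label{transplant}
Approximate leaves will come from $\Lambda$-actions that order many intervals in the same way as $h$.

\begin{lemma}\label{pi}
Let $(h,X)$ be a regular tower. For $\nu\in\mathbb N$, let $k^\nu$ be a $\Lambda$-action and let $Y^\nu:\R\to\R$ be continuous and strictly increasing, with $k_b^\nu Y^\nu(t)=Y^\nu(t+1)$. Put $I^\nu_\gamma=k^\nu_\gamma Y^\nu((0,1))$. Suppose that for each $\gamma\succ0$ the interval $I^\nu_\gamma$ lies to the right of $I^\nu_0$ when $\nu$ is large.

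Then there are $R_\nu\to\infty$ and continuous nondecreasing maps $\pi^\nu:\R\to\R$, commuting with $\id+1$, such that for large $\nu$:
\begin{itemize}
\item[\rm(a)] $\pi^\nu Y^\nu=X$ on $[-1,1]$.
\item[\rm(b)] $\pi^\nu$ is locally constant off the closures of the $I_\gamma^\nu$ with $\|\gamma\|\le R_\nu$. For these $\gamma$, the function $\pi^\nu k_\gamma^\nu Y^\nu$ is Lipschitz on $[0,1]$, and differs there from $h_\gamma X$ by $o(1)$, uniformly in $\gamma$.
\item[\rm(c)] $\|\pi^\nu k_e^\nu-h_e\pi^\nu\|_\infty\to0$ for every $e$.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $R$, finitely many instances of the hypothesis imply that the $I_\gamma^\nu$ with $\|\gamma\|\le R$ are disjoint and arranged according to $\prec$. Let $R_\nu\to\infty$ so slowly that this remains true for $R=R_\nu$. Put $\eta(R)=\sum_{\|i\|>R}|I_i|$.

Give each $I_\gamma^\nu$ with $\|\gamma\|\le R_\nu$ the measure $d(h_\gamma X)(t)$, in its parameter $t\in(0,1)$. If $\gamma\in b+\Z\vv$, add $\eta(R_\nu)\,dt$. By (\ref{full}) the total mass per period is $1$. Let $\pi^\nu$ be the distribution function with $\pi^\nu Y^\nu(0)=X(0)$. Then (a) and (b) hold, with error at most $\eta(R_\nu)$ in (b).

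Fix $R$. On the closures of the $I_\gamma^\nu$ with $\|\gamma\|\le R$, statement (c) follows from (b). Across each complementary interval, $\pi^\nu$ increases by at most $\eta(R)+o(1)$. Both maps in (c) are monotone and $h_e$ is uniformly continuous, so letting $R\to\infty$ proves (c).
\end{proof}

Assume now that the tower is stable and that $\nu$ is large, and drop the index $\nu$. By (c), each $\xi(y)=(\pi k_iy)_i$ is an $\varepsilon_0$-leaf. Define
$$\Phi(y)=(\Rel\xi(y))_0,\qquad\Theta=\Phi YX^{-1}\ \text{ on }X([-1,1]).$$
By Lemma \ref{shadow}, $\Phi$ is continuous, is nondecreasing and commutes with $\id+1$. Moreover $\Rel\xi(y)=(\Phi k_iy)_i$, and
\begin{equation}\label{close}
\|\Phi-\pi\|_\infty\le C\|\hat f-f\|_{C^0}+o(1)\qquad\text{as }\nu\to\infty .
\end{equation}
Whenever $\Phi$ is strictly increasing, $h^+=\Phi k\Phi^{-1}$ is a $\Lambda$-action. By (\ref{relax}), its force is
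\begin{equation}\label{force}
f^+=F-\psi\pi\Phi^{-1}.
\end{equation}
We will use two consequences.
\begin{itemize}
\item[\bf R1.] By (a) and monotonicity, $\psi\pi$ is locally constant off $Y([-t_0,t_0])+\Z$. On $\Phi Y([-1,1])$ we have $\psi\pi\Phi^{-1}=\psi\Theta^{-1}$.
\item[\bf R2.] If $\|\Phi-\pi\|_\infty\to0$ as $\nu\to\infty$, then $h^+\to h$ by (c), and $\Theta\to\id$ uniformly by (a). If in addition $\Theta$ stays bounded in $C^{n+1}$, where $n\geq1$, then $f^+-\hat f\to0$ in $C^n$.
\end{itemize}
For the last assertion, note that $\Theta\to\id$ in $C^n$ by interpolation. Modulo $1$, the function $f^+-\hat f$ is supported in the interior of $\Phi Y([-1,1])$, where it equals $\psi-\psi\Theta^{-1}$.

\section{Foliated gaps}\label{gaps}
We now change the frame of a good tower in two steps, each of which keeps almost all of $I_0$ wandering. The first step makes the first frame vector long, at the price of finite smoothness at one point. The second restores smoothness and removes all short resonances.

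\begin{definition}
A regular tower is \emph{$n$-smoothable} if $f\in C^n$ and there are smooth periodic functions $f_m\to f$ in $C^n$ and positive numbers $\rho_m\to0$ such that $\|f_m-f\|_{C^0}=o(\rho_m)$ and $f_m''=0$ within distance $\rho_m$ of $Z$.
\end{definition}

\subsection{Prescribing a return map}
In the first step, a long vector $b'$ returns $I_0$ to itself by a prescribed map $g$. This map is far from the identity. Nevertheless the force changes very little, because the sites of successive returns are far apart and $G$ decays exponentially.

\begin{proposition}\label{moveA}
Let $(h,X)$ be a good tower with frame $(b_1,\dots,b_{d+1})$, let $n\ge2$, and let $Q\subset I_0$ be compact. For all large $N$ there is a stable, $n$-smoothable tower $(h^+,X^+)$ with frame
$$(b_2-Nb_1,\ b_1,\ b_3,\dots,b_{d+1})$$
and with $Q\subset I_0^+$. As $N\to\infty$, we have $h^+\to h$, and $f^+\to f$ in $C^n$.
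\end{proposition}
\begin{proof}
Take $\hat f=f$, and write $\xi_*=X(0)$ and $b'=b_2-Nb$.

\emph{Step 1: the return map.} Choose $\rho>0$ such that $F''=0$ within distance $3\rho$ of $Z$. Choose $0<\delta<\min\{\frac14,1-t_0\}$ such that $Q\subset X((\delta,1-\delta))$ and every $h_\gamma X([-\delta,\delta])$ is shorter than $\rho$. This is possible by (\ref{full}).

Let $E:\R\to(0,\infty)$ be smooth and affine near the integers, with $E'>0$ and $E(s+1)=2E(s)$. After multiplying $E$ by a small constant, we can find an increasing diffeomorphism $T:\R\to(0,1)$ with $T(\frac14)<\delta$, $T(\frac34)>1-\delta$ and
\begin{equation}\label{T}
\begin{aligned}
X(T(s))&=\xi_*+E(s)&&\text{for }s\le\tfrac14,\\
X(T(s)-1)&=\xi_*-E(1-s)&&\text{for }s\ge\tfrac34 .
\end{aligned}
\end{equation}
Define $g$ by $g(T(s))=T(s+1)$. It doubles the coordinate $X(t)-\xi_*$ near $t=0$, and halves the coordinate $X(t-1)-\xi_*$ near $t=1$. So $g$ extends to a smooth diffeomorphism of $[0,1]$. By the chain rule and induction on $|m|$, there is an $A>1$ with $|D^pg^m|\le A^{p|m|}$ for $1\le p\le n+1$ and $m\in\Z$. None of these choices depends on $N$.

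Let $(k,Y^+)$ be any tower with the new frame. The intervals $k_{jb}Y^+(\R)$, $j\in\Z$, are adjacent. Hence $Y(j+T(s))=k_{jb}Y^+(s)$ extends to a continuous increasing map $Y$ on $\R$. It satisfies $k_bY(t)=Y(t+1)$, and $k_{b'}Y=Yg$ on $[0,1]$. Since
$$\gamma_1b_1+\gamma_2b_2=\gamma_2b'+(\gamma_1+N\gamma_2)b ,$$
Lemma \ref{pi} applies with $\nu=N$. Let $\pi$, $\Phi$ and $\Theta$ be as in Section \ref{transplant}.

Suppose that $y$ lies outside all the intervals $k_\gamma Y^+((\frac14,\frac34))$. By (b) and the choice of $\delta$, the point $\pi(y)$ is within $\rho+o(1)$ of $Z$. So (\ref{close}) shows that, for large $N$,
\begin{equation}\label{affine}
F\text{ is affine near }\Phi(y)\text{ for all }y\notin\bigcup_\gamma k_\gamma Y^+((\tfrac14,\tfrac34)).
\end{equation}

\emph{Step 2: uniform bounds.} Consider $\xi_i(t)=\pi k_iY(t)$ for $t\in[0,1]$. By (b), this function is constant unless $i=\gamma+mb'$ with $\|\gamma\|\le R_N$, in which case it equals $\pi k_\gamma Y(g^mt)$. Its Lipschitz constant is therefore $O(\E^{\theta\|i\|})$, where $\theta=(\log A)/\|b'\|$.

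By R1, only the sites of $mb'$ and $mb'-b$ have nonconstant sources. Up to constants, these are $\psi X(g^mt)$ and $\psi X(g^mt-1)$. At these sites $|m|\le1+\|i\|/\|b'\|$. Since $\theta\to0$, Lemma \ref{smooth} applies up to order $n+1$ for large $N$, with $B$ independent of $N$. Its conclusion at the sites of $0$ and $-b$ shows that $\Theta$ is bounded in $C^{n+1}$ on $X([0,1])$ and on $X([-1,0])$, uniformly in $N$.

\emph{Step 3: matching at $\xi_*$.} The configuration $(\Phi k_iY(0))_i$ is invariant under the shift by $b'$. Its matrix $G$ is thus both symmetric and invariant under this shift. So the entry between the sites of $mb'$ and $m'b'$ has the form $G_{m-m'}$, with $G_m=G_{-m}>0$.

Use $\zeta=X(t)-\xi_*$ as a parameter on either side of $t=0$. As a germ at $\zeta=0\pm$, the source at the site of $mb'$ is a constant plus $\chi_02^{\pm m}\zeta$. All other germs are constant. By (\ref{affine}), the terms $N_p$ vanish at $\zeta=0$. So (\ref{deriv}) shows that the one-sided derivatives of $\Theta$ of orders $2,\dots,n+1$ vanish at $\xi_*$, and that
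\begin{equation}\label{slope}
\Theta'(\xi_*\pm)=\chi_0\sum_mG_m2^{\pm m}=\chi_0\sum_mG_m\frac{2^m+2^{-m}}2>\chi_0\sum_mG_m .
\end{equation}
The two slopes agree. Hence $\Theta$ is $C^{n+1}$ on all of $X([-1,1])$, with uniform bounds.

\emph{Step 4: the new tower.} Now consider $\xi_i(s)=\pi k_iY^+(s)$ and $x_i(s)=\Phi k_iY^+(s)$. Up to constants, the nonconstant sources are $\psi X(T(s+m))$ and $\psi X(T(s+m)-1)$. By (\ref{T}), all derivatives of $T$ decay exponentially. So Lemma \ref{smooth} applies with $\theta=0$ to every order, and the $x_i$ are smooth.

The sequence $\dot\sigma$ is nonnegative and summable. It is nonzero, because $T(s)$ or $T(s)-1$ lies in $[-\frac12,\frac12]$. Therefore
\begin{equation}\label{l1}
\dot x=G\dot\sigma\gg0\qquad\text{and}\qquad\sum_i\dot x_i<\infty .
\end{equation}
Thus $\Phi$ increases strictly on a dense family of intervals, and is a homeomorphism. It follows that $(h^+,X^+)=(\Phi k\Phi^{-1},\Phi Y^+)$ is a regular tower. By R1, $f^+$ is $C^{n+1}$, and it is $C^\infty$ off $z_*+\Z$, where $z_*=\Theta(\xi_*)$. By R2, $h^+\to h$ and $f^+\to f$ in $C^n$. For large $N$, the interval $I_0^+=\Theta X((T(0),T(1)))$ contains $Q$.

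\emph{Step 5: smoothability.} Choose $0<\eta<\frac14$ such that $E$ is affine on $[-\eta,\eta]$. By (\ref{T}) and the choice of $\delta$, all sources in Step 4 are affine in $s$ on this interval. By (\ref{affine}) and (\ref{deriv}), so are all $x_i$. Since $f^+(x_i)=(\Delta x)_i$, the force $f^+$ is affine on every $h_\gamma^+X^+([-\eta,\eta])$.

This covers all points of $Z^+\cap\Phi Y((-1,1))$ except $z_*$. Near the points of $Z^+$ outside $\Phi Y((-1,1))+\Z$, the force is affine by (\ref{force}), R1 and (\ref{affine}).

Near $z_*$, let $\omega_*$ denote $f^+$ minus its tangent line at $z_*$. By Step 3,
$$\omega_*^{(p)}(z)=o(|z-z_*|^{n-p})\qquad\text{for }0\le p\le n .$$
The other skeleton points near $z_*$ are
$$\Theta\big(\xi_*\pm2^{-j}E(0)\big)=z_*\pm a2^{-j}(1+o(1)),\qquad a=\Theta'(\xi_*)E(0).$$
The force is affine within a fixed multiple of $2^{-j}$ of the $j$-th such points. Take a smooth $\beta$ that equals $1$ on $[-0.6a,0.6a]$ and vanishes off $[-0.9a,0.9a]$. For large $m$, let $f_m$ be obtained from $f^+$ by subtracting the periodic extension of $\beta(2^m(z-z_*))\,\omega_*(z)$.

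Then $f_m$ is smooth, $f_m\to f^+$ in $C^n$, and $\|f_m-f^+\|_{C^0}=o(2^{-nm})$. The cutoff varies only between the skeleton points with $j=m$ and $j=m+1$, at a distance of order $2^{-m}$ from both. So $f_m''=0$ within distance $\rho_m=c'2^{-m}$ of $Z^+$, for some $c'>0$.

\emph{Step 6: stability.} Take any penalty for the new tower, with derivative $\chi^+$. If the tower is not stable, Lemma \ref{criterion} gives a leaf $x=(\Phi k_iy)_i$ and a bounded $v\gg0$ with
\begin{equation}\label{sub}
-\Delta v+\big((f^+)'+\chi^+\big)(x)\,v\le0 .
\end{equation}

Suppose first that the orbit of $y$ meets $Y^+(\R)$. After a shift, $y=Y^+(s)$ with $|s|\le\frac12$. The sequence $\dot x$ in (\ref{l1}) solves $-\Delta\dot x+(f^+)'(x)\dot x=0$. Multiply (\ref{sub}) by $\dot x$ and sum by parts. This gives $\sum_i\chi^+(x_i)\dot x_iv_i\le0$, although $\chi^+(x_0)>0$.

Suppose next that the orbit avoids $Y^+(\R)$. Then it avoids $Y((-1,0))$ and $Y((0,1))$. By (\ref{force}), $(f^+)'(x_i)=F'(x_i)-q_i$, where $q_i=(\psi\pi\Phi^{-1})'(x_i)$. So (\ref{sub}) and Lemma \ref{shadow}(iii) give $v\le G(qv)$.

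By R1, either $q=0$, which is absurd, or we may shift so that $y=Y(0)$. The stabilizer of this point is $\Z b'$. So $q$ equals $\chi_0/\Theta'(\xi_*)$ at the sites of $\Z b'$ and vanishes elsewhere. The supremum $\bar v>0$ of $v$ over these sites then satisfies
$$\bar v\le\frac{\chi_0\sum_mG_m}{\Theta'(\xi_*)}\,\bar v ,$$
which contradicts (\ref{slope}).
\end{proof}

\subsection{Removing short resonances}
Given a frame $(b_1,\dots,b_{d+1})$ and $\nu\in\mathbb N$, consider the basis
\begin{equation}\label{frame}
(b_1,\ b_3-\nu b_2,\ \dots,\ b_{d+1}-\nu b_d,\ b_2).
\end{equation}
For $d=1$ this is the old basis. The last coordinate of $\gamma=\sum_j\gamma_jb_j$ in the basis (\ref{frame}) is
$$\lambda_\nu(\gamma)=\gamma_2+\nu\gamma_3+\dots+\nu^{d-1}\gamma_{d+1}.$$
If $\gamma\succ0$ and $\gamma\notin\Z b_1$, then $\lambda_\nu(\gamma)>0$ for large $\nu$. In particular, (\ref{frame}) is eventually a frame, and each $\gamma\succ0$ is eventually positive in its order.

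\begin{proposition}\label{moveB}
Let $(h,X)$ be a stable, $n$-smoothable tower, where $n\ge2$. Let $Q\subset I_0$ be compact and let $\varepsilon>0$. For all large $\nu$ there is a good tower $(h^+,X^+)$ with frame (\ref{frame}) such that $Q\subset I_0^+$, $h^+$ is $\varepsilon$-close to $h$, and $\|f^+-f\|_{C^{n-1}}<\varepsilon$. Its rotation vector satisfies $\langle\omega^+,i\rangle\notin\Z$ for $0<\|i\|<\|b_1\|$.
\end{proposition}
\begin{proof}
Let $(k,Y)$ be any tower with frame (\ref{frame}). Apply Section \ref{transplant} with $\hat f=f_m$, where $m$ and $\nu$ are large.

By (b), the functions $\xi_i(t)=\pi k_iY(t)$ are Lipschitz on $\R$, uniformly in $i$. By R1, the source at the site of $jb$ is $\psi X(t+j)$ plus a constant, and all other sources are constant. So Lemma \ref{smooth} applies with $\theta=0$ to every order. The functions $x_i=\Phi k_iY$ are thus smooth, and $\dot x=G\dot\sigma\gg0$. Hence $(h^+,X^+)=(\Phi k\Phi^{-1},\Phi Y)$ is a regular tower, and $f^+\in C^\infty$ by R1.

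The $f_m$ are bounded in $C^n$, so the bounds in (\ref{deriv}) up to order $n$ are independent of $m$ and $\nu$. As $m,\nu\to\infty$, (\ref{close}) and R2 give $h^+\to h$, $f^+\to f$ in $C^{n-1}$, and $X^+\to X$ uniformly on $[-1,1]$. For large $m$ and $\nu$ we therefore have $Q\subset I_0^+$. Moreover $\psi$ is still a penalty, and (\ref{stable}) still holds with the same $\phi$.

Now fix $m$ large, and then take $\nu$ large. By (b), (\ref{close}) and $\|f_m-f\|_{C^0}=o(\rho_m)$, the skeleton $Z^+$ lies within $\rho_m/2$ of $Z$. So $F=f_m+\psi$ is locally affine near $Z^+$.

The $x_i(t)$ are uniformly Lipschitz and $x_i(0)\in Z^+$. For small $|t|$ they therefore all stay where $F$ is locally affine, while all sources are affine functions of $X(t)$. Formula (\ref{deriv}), with $X(t)$ as the parameter, shows that $\Theta$ is affine near $X(0)$. By (\ref{force}) and R1, $f^+$ is then affine near every point of $Z^+$. So the new tower is good.

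Finally, let $0<\|i\|<\|b_1\|$, and choose $l$ with $(i,l)\prec0\prec(i,l+1)$ in the old order. Neither element lies in $\Z b_1$. So $\lambda_\nu(i,l)<0<\lambda_\nu(i,l+1)$ for large $\nu$, which means that $-l-1<\langle\omega^+,i\rangle<-l$.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\omega^1\in\mathbb Q^d$. Choose a frame whose first $d$ vectors form a basis of $\{(i,l):\langle\omega^1,i\rangle+l=0\}$. Lemma \ref{start} gives a good tower $(h^1,X^1)$ with rotation vector $\omega^1$. Fix a nondegenerate compact interval $Q\subset I_0^1$.

Suppose that $(h^n,X^n)$ is a good tower with $Q\subset I_0^n$, and let $\varepsilon_n>0$. Apply Proposition \ref{moveA} with order $n+1$, taking $N$ so large that the new first frame vector has norm greater than $n$. Then apply Proposition \ref{moveB}. We obtain a good tower $(h^{n+1},X^{n+1})$ such that:
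\begin{itemize}
\item $Q\subset I_0^{n+1}$;
\item $h^{n+1}$ is $\varepsilon_n$-close to $h^n$, and their forces are $\varepsilon_n$-close in $C^n$;
\item $\langle\omega^{n+1},i\rangle\notin\Z$ for $0<\|i\|\le n$.
\end{itemize}
The last property holds on a closed ball of $\Lambda$-actions around $h^{n+1}$. We choose the numbers $\varepsilon_n\le2^{-n}$ successively, so small that the sequence stays in each of these balls.

The $h^n$ converge to a $\Lambda$-action $h$ with $f_h\in C^\infty$. Its rotation vector $\omega$ can be made as close to $\omega^1$ as we wish, and $\langle\omega,i\rangle\notin\Z$ for all $i\ne0$. For $\gamma\ne0$, every $h^n_\gamma Q$ is disjoint from $Q$. So the interior of $Q$ is disjoint from all its other translates under $h$.

By Lemma \ref{foliation}, $f_h=V'$ for a periodic $V\in C^\infty$, and all leaves of $h$ are global minimizers. They form a ghost circle $\Gamma$ on which the gradient flow is trivial. As $\omega$ is irrational, $h$ has a unique minimal closed invariant set, which modulo $1$ is either the circle or a Cantor set. The wandering interval excludes the circle. The leaves through this Cantor set form an Aubry-Mather set, and the remaining leaves of $\Gamma$ foliate its gaps.
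\end{proof}

\end{document}
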